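# Tensor products of strong homotopy inner products and cyclic A∞-algebras in all characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tradler and Umble defined a tensor product of A∞-algebras with homotopy inner products and conjectured that it preserves Cho's closedness condition. We show that this fails for every diagonal on the pairahedra, over every nonzero ring. We construct a corrected product that preserves closedness, and prove that such a product exists exactly over ℚ-algebras. In every positive characteristic we construct two cyclic A∞-algebras whose tensor product has no cyclic minimal model. Thus the characteristic-zero theorem of Amorim and Tu fails in every other characteristic, even up to quasi-isomorphism.

## 1. Introduction

### Known results

A diagonal on the associahedra defines a tensor product of A∞-algebras [SU, MS]. Tradler and Umble [TU] extended such a diagonal to the pairahedra. This gives, over any commutative ring, a tensor product of A∞-algebras with homotopy inner products in the sense of [T]. They observed that their formula does not preserve cyclicity. They conjectured [TU, Remark 6.3] that it preserves closedness, and hence Cho's *strong* homotopy inner products. In characteristic zero, these characterize the algebras that have cyclic models [C, CL, KS1].

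Amorim and Tu [AT] noted that closedness had not been checked. They instead constructed a cyclic diagonal over ℚ, unique up to homotopy. Combined with Cho's theorem, this produces some strong homotopy inner product on a tensor product in characteristic zero, after a choice of cyclic models. It does not give a formula in terms of the given inner products. More recently, Azubuike [Az] constructed tensor products of weak Calabi–Yau structures, also in characteristic zero.

I know of no earlier work deciding the conjecture, or deciding whether the Amorim–Tu theorem holds in positive characteristic.

### New results

Definitions are in §2.

**Theorem 1.** Over every nonzero commutative ring there is a unital dg algebra $E$, free of rank 12, with a strong homotopy inner product, such that for every pairahedral diagonal the induced homotopy inner product on $E\otimes E$ is not closed. In particular, the Tradler–Umble conjecture is false.

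Put $n_2=4$, $n_3=9$, and $n_p=p$ for primes $p\ge5$.

**Theorem 2.** Let $\Delta$ be any associahedral diagonal over a commutative ring $R$.

(a) Suppose $R$ is a ℚ-algebra. Every universal formula over $\Delta$ for the tensor product of homotopy inner products is homotopic to one that preserves closedness. If $\Delta$ is cyclic, the new formula can be chosen to preserve cyclicity too. The resulting formula for closed inner products is unique up to homotopy.

(b) For $m\ge3$, a universal formula over $\Delta$ for closed homotopy inner products exists through arity $m$ if and only if $3,4,\dots,m$ are invertible in $R$.

(c) A diagonal that is cyclic through arity $m$ exists over $R$ if and only if every prime $p$ with $n_p\le m$ is invertible in $R$.

The formula in (a) has the usual product pairing as its leading term. So it preserves strong homotopy inner products whenever the Künneth theorem preserves nondegeneracy, for example over a field when the homology is finite-dimensional.

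Parts (b) and (c) exclude only universal formulas. The next theorem does not depend on how the structure is constructed.

**Theorem 3.** Let $k$ be a field of characteristic $p>0$. There are strictly unital minimal cyclic A∞-algebras $A,A'$ such that $A\otimes A'$ is not quasi-isomorphic to any minimal cyclic A∞-algebra. If $p$ is odd, no A∞-algebra quasi-isomorphic to $A\otimes A'$ carries a strong homotopy inner product of any degree.

Here $\dim A=4$. We have $A'=A$ for $p\ne3$, and $\dim A'=6$ for $p=3$.

Together with [AT, Theorem 1.1], this gives:

**Corollary 4.** The A∞-algebras over a field $k$ that have a finite-dimensional cyclic minimal model are closed under tensor product if and only if $\operatorname{char}k=0$.

I do not know whether the statement about strong homotopy inner products in Theorem 3 has an analogue for $p=2$.

## 2. Definitions

We use homological grading and denote the operations by $\mu_r$. The symbol $\pm$ stands for a sign whose value is irrelevant.

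Let $BA=\bigoplus_{n\ge1}(sA)^{\otimes n}$, and write its words as $(a_1,\dots,a_n)$. It carries the bar differential $b'$, the Hochschild differential $b$, and the rotation $t$ with Koszul signs. On words of length $n$, put $N=1+t+\dots+t^{n-1}$. Then
$$b(1-t)=(1-t)b',\qquad b'N=Nb.$$

An A∞-morphism $F$ induces the usual chain map $F'$ for $b'$. It also induces a chain map $F_\natural$ for $b$, which applies $F$ to all cyclic decompositions into blocks, writing first the block that contains the first letter. These satisfy
$$F_\natural(1-t)=(1-t)F',\qquad F'N=NF_\natural.\tag{1}$$

### Inner products

Let $\mathsf H(A)$ be spanned by words $v$ with an ordered pair of distinct marked positions, modulo signed rotation. Write these as $\langle v;i,j\rangle$, and lower all degrees by 2. The differential applies an operation to cyclically consecutive letters containing at most one mark, and the output inherits that mark.

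A *homotopy inner product of degree $d$* is a functional on $\mathsf H(A)_d$ that vanishes on boundaries. Its component $\rho_{k,l}$ is its value on $\langle v;1,k+2\rangle$ in length $k+l+2$. This is the definition of [T, TU] for the bimodule $A$, written with suspended signs.

It is *closed* if it vanishes on all elements
$$\langle v;i,j\rangle+\langle v;j,i\rangle,\qquad \langle v;i,j\rangle+\langle v;j,k\rangle+\langle v;k,i\rangle.\tag{2}$$
Thus we include skew-symmetry in the word "closed". It is *strong* if in addition $\rho_{0,0}$ induces a quasi-isomorphism from $A$ to its shifted dual. A *cyclic A∞-algebra* has a strong homotopy inner product concentrated in length 2.

Let $\mathsf C(A)$ be the quotient of $\mathsf H(A)$ by (2). If we set $\langle v;i,i\rangle=0$, the relations read
$$\langle v;i,j\rangle+\langle v;j,k\rangle=\langle v;i,k\rangle\quad\text{for all }i,j,k,$$
and in this form they are visibly preserved by the differential. They express every marked word through those with adjacent marks. The only remaining relation is $\sum_{i\in\mathbb Z/n}\langle v;i,i+1\rangle=0$. Hence $v\mapsto\langle v;1,n\rangle$ gives, up to the degree shift,
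$$\mathsf C(A)\cong (BA,b')/N(BA).$$
So **a closed homotopy inner product is a homogeneous functional $\omega$ on $BA$ with**
$$\omega b'=0,\qquad \omega N=0.\tag{3}$$
Its length 1 component vanishes, and its length 2 component $\omega_2$ is $\rho_{0,0}$. By (1), closed inner products pull back along A∞-morphisms.

### Universal formulas

Let $\mathcal A$ be the A∞-operad, regarded as a symmetric operad. An associahedral diagonal gives an operad map $\Delta:\mathcal A\to\mathcal A\otimes\mathcal A$ with $\Delta\mu_2=\mu_2\otimes\mu_2$.

Evaluate $\mathsf H$ and $\mathsf C$ on the free A∞-algebra on degree 0 cycles $x_1,\dots,x_n$, and take multilinear parts. This defines right $\mathcal A$-modules $\mathcal H$ and $\mathcal C$. Forgetting differentials:

- $\mathcal H$ is free on the marked words $\langle(x_1,\dots,x_n);1,j\rangle$, of degree $n-2$.
- $\mathcal C$ is generated by $g_n=(x_1,\dots,x_n)$ for $n\ge2$, of degree $n-2$, subject only to $\nu_ng_n=0$.

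Here $\nu_n=\sum_{\gamma\in\Gamma_n}\operatorname{sgn}(\gamma)\gamma$, where $\Gamma_n\subset S_n$ is the rotation group.

Let $\mathcal K$ be the quotient of $\mathcal C$ by the dg submodule generated by the $g_n$ with $n\ge3$. It governs cyclic pairings. The complex $\mathcal K(n)\cong\mathcal A(n-1)$ is spanned by unrooted planar trees with $n$ labelled leaves. Write
$$\mathcal H\xrightarrow{\ q\ }\mathcal C\xrightarrow{\ \kappa\ }\mathcal K$$
for the quotient maps.

A *universal formula over $\Delta$* for $M\in\{\mathcal H,\mathcal C,\mathcal K\}$ is a dg module map $D:M\to M\otimes M$ sending the binary pairing $g$ to $g\otimes g$. The tensor product is taken aritywise, and $\mathcal A$ acts on it through $\Delta$. Such a map defines a functorial inner product on tensor products of algebras. Homotopies are module maps of degree 1. "Through arity $m$" means that we retain only the $M(n)$ with $n\le m$.

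A formula for $\mathcal K$ exists exactly when $\Delta$ is cyclic in the sense of [AT]. Through arity $m$, this is a condition on $\Delta\mu_2,\dots,\Delta\mu_{m-1}$.

A *pairahedral diagonal* is a diagonal of the three-coloured operad of [TU] that sends the chains of each polytope to their tensor square, and each vertex $v$ to $v\otimes v$. If it agrees on module trees and ordinary trees, then forgetting colours gives a universal formula for $\mathcal H$. Every $\Delta$ has such an extension, by induction on corollas and contractibility of the pairahedra [TU, Proposition 3.3]. So formulas for $\mathcal H$ always exist.

Theorem 1 does not require this agreement. This matters because the order on module trees in [TU] is not the Tamari order.

## 3. Proof of Theorem 1

Let $P$ be the unital dg algebra with basis $1,x,y,z,e$ in degree 0 and $f$ in degree $-1$, where
$$xy=e,\qquad dz=f.$$
All other products of non-unit basis elements, and all other differentials, vanish. Let $E=P\oplus P^*$ be the trivial extension. Its canonical cyclic pairing $\omega^0$ is perfect and vanishes on $P\otimes P$.

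Let $\beta$ be the symmetric pairing with $\beta(e,f)=\beta(f,e)=1$ that vanishes on all other pairs of basis vectors. It is a functional on $\mathsf C(E)$. Put
$$\omega=\omega^0+\beta b'.$$
This satisfies (3). Since $\omega_2$ is chain homotopic to $\omega^0$, it is strong.

In unsuspended notation, there are signs $\sigma,\sigma'$ such that
$$\rho_{0,0}(e,z)=\rho_{0,0}(z,e)=\sigma,$$
$$\rho_{0,1}(x,y,f)=0,\qquad \rho_{0,1}(y,f,x)=-\sigma',\qquad \rho_{0,1}(f,x,y)=\sigma'.$$
Indeed, on these three triples $\rho_{0,1}(a_1,a_2,a_3)=\sigma'\big(\beta(a_2a_3,a_1)-\beta(a_2,a_3a_1)\big)$.

For degree reasons, every diagonal gives $E\otimes E$ its usual dg algebra and bimodule structures. The pairahedron of $\rho_{0,1}$ is an interval $I$. On degree 0 inputs its endpoints are $u=\rho_{0,0}(a_1,a_2a_3)$ and $v=\rho_{0,0}(a_3a_1,a_2)$. Two 1-chains of the square with the same boundary differ by a multiple of $\partial(I\otimes I)$. Hence every diagonal has the form
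$$I\mapsto(\lambda u+(1-\lambda)v)\otimes I+I\otimes((1-\lambda)u+\lambda v)$$
for some $\lambda\in R$.

The three-term relation in (2) requires the cyclic sum of $\rho_{0,1}$ to vanish. Evaluate this sum on $(x\otimes a_1,\ y\otimes a_2,\ z\otimes a_3)$, where $(a_1,a_2,a_3)$ is a rotation of $(x,y,f)$. The second summand of the diagonal contributes nothing, since $\rho_{0,1}$ vanishes on three degree 0 inputs. The result is
$$\pm\big((1-\lambda)\rho_{0,1}(a_2,a_3,a_1)+\lambda\rho_{0,1}(a_3,a_1,a_2)\big).$$
For $(a_1,a_2,a_3)=(y,f,x)$ this is $\pm(1-\lambda)$. For $(f,x,y)$ it is $\pm\lambda$. These cannot both vanish. ∎

## 4. Proof of Theorem 2

**Lemma 5.** Over any ring, $H_*(\mathcal C(n))$ is concentrated in degree 0, where it is free on the cyclic orders of $x_1,\dots,x_n$. The map $\kappa$ is a quasi-isomorphism.

*Proof.* Filter by word length. Each graded piece is a direct sum of tensor products of complexes $\mathcal A(r)$. Since associahedra are contractible, we may replace the free A∞-algebra by the free nonunital associative algebra $F$.

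Rotations act freely on multilinear words. So on multilinear parts there is an exact sequence
$$0\to (BF/(1-t),b)\xrightarrow{N}(BF,b')\to BF/N(BF)\to0.$$
It decomposes according to the cyclic order of the variables. Fix one such order, with its $n$ gaps.

The left complex has a basis indexed by the nonempty sets of gaps at which the word is cut. It is the chain complex of an $(n-1)$-simplex. The middle complex is a sum of $n$ augmented chain complexes of $(n-2)$-simplices, one for each starting gap, so it is acyclic. The quotient therefore has homology $R$, in length 2, which is degree 0.

All degree 0 monomials with the given cyclic order are homologous, so each generates this homology. The same holds in $\mathcal K(n)$. ∎

These complexes are bounded and free. Consequently $\mathcal C(n)^{\otimes2}$ has no homology in positive degrees, and $\kappa\otimes\kappa$ is surjective with acyclic kernel.

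### Existence in (b)

We adapt the inductive averaging of [AT]. Put $Dg_2=g_2\otimes g_2$. Suppose $D$ is a dg module map on the submodule generated by the $g_r$ with $r<n$.

Then $z_n=D(\partial g_n)$ is a cycle of degree $n-3$, and $\nu_nz_n=0$. For $n\ge4$ it is a boundary by Lemma 5. For $n=3$ it is $\pm(u\otimes u-v\otimes v)$ with $u$ and $v$ homologous, so it is again a boundary.

Choose $c_n$ with $\partial c_n=z_n$, and set
$$Dg_n=c_n-\tfrac1n\nu_nc_n.\tag{4}$$
Since $\nu_n^2=n\nu_n$, this element is killed by $\nu_n$. Its boundary is $z_n$, which completes the induction.

The correction in (4) mixes different pairs of marked inputs. A pairahedral diagonal cannot do this.

### Proof of (a)

Let $D_{\mathcal C}$ be the formula just constructed.

Suppose $\Delta$ is cyclic, with formula $D_{\mathcal K}$. We can then arrange $(\kappa\otimes\kappa)D_{\mathcal C}=D_{\mathcal K}\kappa$. Indeed, inductively
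$$(\kappa\otimes\kappa)z_n=D_{\mathcal K}\kappa(\partial g_n)=0,$$
so $c_n$ can be chosen in the acyclic kernel of $\kappa\otimes\kappa$.

Next, for $M=\mathcal H$ or $\mathcal C$, any two dg module maps $\phi,\psi:M\to\mathcal C\otimes\mathcal C$ that agree in arity 2 are homotopic. To see this, set $h=0$ in arity 2. For a generator $g$ of arity $n\ge3$, the element $(\phi-\psi-h\partial)g$ is inductively a cycle of degree $n-2>0$. Let $h(g)$ be a chain with this boundary. When $M=\mathcal C$, also apply the projector $1-\nu_n/n$. This proves the claim, and with it uniqueness.

Finally, let $D_0$ be a formula for $\mathcal H$. By the claim,
$$(q\otimes q)D_0-D_{\mathcal C}q=\partial h+h\partial.$$
Since $\mathcal H$ is free, $h$ lifts to a degree 1 module map $\tilde h:\mathcal H\to\mathcal H\otimes\mathcal H$ that vanishes in arity 2. The formula
$$D_1=D_0-\partial\tilde h-\tilde h\partial$$
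satisfies $(q\otimes q)D_1=D_{\mathcal C}q$. Thus it preserves closedness, and it also preserves cyclicity when $\Delta$ is cyclic.

### Necessity in (b) and (c)

Let $D$ be a formula for $M=\mathcal C$ or $\mathcal K$ through arity $n$. Let $\epsilon$ be the augmentation sending each degree 0 monomial to 1.

A chain of positive top degree in $\mathcal A(r)$ or $M(r)$ is determined by its boundary. Induction on generators therefore gives
$$(1\otimes\epsilon)\Delta=\mathrm{id},\qquad(1\otimes\epsilon)D=\mathrm{id}.$$

Let $J\subset M(n)$ be the top-degree summand with the standard cyclic order. It is free of rank $n-1$ for $\mathcal C$, and of rank 1 for $\mathcal K$. Write the component of $D|_J$ in $J\otimes M(n)_0$ as $\sum_vT_v\otimes v$, where $v$ runs over the monomial basis. Then
$$\sum_vT_v=\mathrm{id}_J,\qquad T_{\gamma v}=\gamma T_v\gamma^{-1}\quad(\gamma\in\Gamma_n).$$
Suppose every $\Gamma_n$-orbit of monomials has size divisible by $p$. Taking traces gives $\operatorname{rank}J\in pR$. If also $p\mid n$, this forces $p$ to be invertible.

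A monomial of $\mathcal C(n)_0$ is an unordered pair of planar rooted binary trees with labelled leaves. Its stabilizer has order at most 2. So the argument applies with $n=p$ for odd $p$, and with $n=4$ for $p=2$. This proves necessity in (b).

A monomial of $\mathcal K(n)_0$ is an unrooted planar trivalent tree with labelled leaves. Its stabilizer acts freely on half-edges and preserves the central vertex or central edge, so it has order at most 3. The argument therefore applies with $n=n_p$. This proves necessity in (c).

### Existence in (c)

In arity 3 there is nothing to choose. At arity $n\ge4$, the induction in [AT, §3.2] requires an invariant chain with boundary $\Delta(\partial\mu_{n-1})$, for the sign-twisted action of $\Gamma_n$. That element is an invariant boundary, so averaging suffices whenever $n$ is invertible.

Under our hypothesis the only possible exception is $n=6$. We carry out the induction through that arity over $\mathbb Z[1/10]$ and then extend scalars. It suffices to achieve invariance under the rotation $\gamma$ of order 3, since we can then average over the subgroup of order 2.

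Let $X$ be the tensor square of the chain complex of the three-dimensional associahedron. The $\gamma$-invariant dissections of a hexagon are the empty one and two triangulations. Thus $X_4$ and $X_5$ are free modules over the group ring of $\langle\gamma\rangle$, and $\gamma$ acts trivially on $X_6$.

Put $\nu=1+\gamma+\gamma^2$, and let $c_3$ be any chain with the required boundary. By acyclicity, choose successively $c_4,c_5,c_6$ with
$$(1-\gamma)c_3=\partial c_4,\qquad \nu c_4=\partial c_5,\qquad(1-\gamma)c_5=\partial c_6.$$
Applying $\nu$ to the last equation gives $\partial(3c_6)=0$, so $c_6=0$. Freeness now gives $c_5=\nu a_5$, and then $c_4-\partial a_5=(1-\gamma)a_4$. The chain $c_3-\partial a_4$ is invariant and has the required boundary. ∎

## 5. Proof of Theorem 3

Throughout this section, $k$ has characteristic $p$ and $n=n_p$.

A closed inner product determines a cyclic cohomology class of a special kind. We will pull the class of a hypothetical inner product on $A\otimes A'$ back to $A$, and show that the result cannot be of that kind.

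### 5.1. Cyclic cohomology

For an A∞-algebra $E$, let $CC(E)$ be the cyclic bicomplex
$$(BE,b)\xleftarrow{1-t}(BE,-b')\xleftarrow{N}(BE,b)\leftarrow\cdots.$$
A word $(a_0,\dots,a_r)$ in column $j\ge0$ has degree $\sum|a_i|+r+j$. Write $HC^*$ for the cohomology of the dual. Write $HH_*$ for the homology of the first two columns, and $HH^*$ for its dual. Connes' exact sequence is
$$\cdots\to HC^{i-2}\xrightarrow{S}HC^i\to HH^i\to HC^{i-1}\to\cdots.$$

The $t$-invariant functionals on column 0 form a subcomplex of the dual. Its cocycles are the *cyclic cocycles*, and its cohomology is $H^*_\lambda$.

By (1) and the length filtration, $HC$ and $HH$ are invariant under A∞-quasi-isomorphisms. Our algebras will have an additional grading by *weight*. A bar denotes the part of positive weight, and a subscript $n$ denotes the component of weight $n$.

We use two standard facts about unital dg algebras; see [HJ] and [L, §§1.4, 2.2, 4.2–4.4].

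**(F1)** $HH_*(U)$ is the usual Hochschild homology. If $U=k\oplus\bar U$, then $U$ and $\bar U$ have the same $HH$ and $HC$ in positive weights.

**(F2)** The Alexander–Whitney map gives $HH_*(U\otimes U')\cong HH_*(U)\otimes HH_*(U')$. There is a natural $k[S]$-bilinear product
$$\times:HC^*(U)\otimes HC^*(U')\to HC^*(U\otimes U')$$
lifting the corresponding product on $HH^*$.

Call a class in $HC^*(E)$ a *norm class* if it is represented by a cyclic cocycle of the form $\eta N$. Call it *exact* if $\eta$ can also be chosen so that $\eta b'$ vanishes on $\ker(1-t)$. By (1), both properties are preserved by pullback along A∞-morphisms.

The next lemma is a characteristic-free part of the relation between closed two-forms and cyclic cohomology in [KS1].

**Lemma 6.** A closed homotopy inner product $\omega$ of degree $d$ on a unital dg algebra determines a norm class $\chi\in HC^d$ with $\chi(a)=\omega_2(1,a)$ for every cycle $a$. If $\omega$ vanishes on $\ker(1-t)$, then $\chi$ is exact.

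*Proof.* Inserting the unit at the front of a word gives an operator $h$ with $b'h+hb'=\pm\mathrm{id}$. Put $\eta=\omega h$, so that $\eta b'=\pm\omega$. Then $\eta N$ is $t$-invariant, and
$$\eta Nb=\eta b'N=\pm\omega N=0.$$
Take $\chi=[\eta N]$. ∎

### 5.2. The examples

Let $T=k[x]/(x^r)$, with $x$ of degree 0 and weight 1. Let $W$ be a cyclic cocycle on $\bar T$ of weight $n$ and degree $\ell\ge3$. Extend it to $T$ by zero whenever an argument is 1.

Define $E(W)=T\oplus T^*$. Place $T^*$ in degree $\ell-2$, and give the dual of $x^i$ weight $n-i$. The product $\mu_2$ is that of the trivial extension. The only other operation is
$$\mu_\ell(a_1,\dots,a_\ell)=W(-,a_1,\dots,a_\ell)\in T^*\qquad(a_i\in T),$$
and it vanishes if an argument lies in $T^*$. The Stasheff identities reduce to associativity and the cocycle identity for $W$. So $E(W)$ is a strictly unital, minimal, weight-graded A∞-algebra.

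Let $w\in T^*$ be dual to 1, and let $\tau$ be the functional giving the coefficient of $w$. It kills commutators and the image of $\mu_\ell$, so it is a cyclic cocycle. The functional $\tau b'$ satisfies (3) and is concentrated in length 2, where it is the perfect pairing $\pm\tau(aa')$. Thus $E(W)$ is cyclic.

**Lemma 7.** Let $\pi:E(W)\to T$ be the projection. Then $S[\tau]=\pm\pi^*[W]$.

This is a form of the relation between the trace and the potential discussed in [KS2].

*Proof.* Let $\alpha$ agree with $\tau b'$ on words $(a,\varphi)$ with $a\in T$ and $\varphi\in T^*$, and vanish on all other types of words. Skew-symmetry gives $\tau b'=\alpha(1-t)$.

The functional $\alpha b$ vanishes in length 3. Indeed, on $(a,a',\varphi)$ the two terms $\varphi(aa')$ cancel, on $(a,\varphi,a')$ the two terms $\varphi(a'a)$ cancel, and on other types every term is zero. In length $\ell+1$, only the term $(a_0,\mu_\ell(a_1,\dots,a_\ell))$ contributes. Hence $\alpha b=\pm\pi^*W$.

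Now $S[\tau]$ is represented by $\tau=\tau N$ in column 2. Up to sign, this is cohomologous to $\tau b'=\alpha(1-t)$ in column 1, and then to $\alpha b$ in column 0. ∎

**The algebra $A$.** Take $r=2$, $\ell=n-1$ and $W(x,\dots,x)=1$. This is cyclic because $n$ is odd or $p=2$. Then $A=E(W)$ has basis $1,x,y,w$, with
$$xy=yx=w,\qquad\mu_{n-1}(x,\dots,x)=y.$$
The weights of $x,y,w$ are $1,n-1,n$. The elements $y$ and $w$ have degree $d=n-3$.

**The algebra $A'$.** For $p\ne3$, put $W'=W$. For $p=3$, take $r=3$ and $\ell=5$, and denote a word by its sequence of exponents. Define $W'$ in weight 9 by
$$W'(222111)=W'(221121)=W'(212121)=1,\qquad W'(221211)=0,$$
together with the rule that rotation by one place changes the sign.

Up to rotation, there are three words of length 7 and weight 9. Their boundaries are:

| $v$ | $bv$ | $W'(bv)$ |
|---|---|---|
| $2211111$ | $222111-221211+221121-221112$ | $1-0+1+1$ |
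| $2121111$ | $-212211+212121-212112$ | $-1+1-0$ |
| $2112111$ | $-222111+211221-211212$ | $-1+0+1$ |

All three values vanish modulo 3, so $W'$ is a cyclic cocycle.

Put $A'=E(W')$, and use primes for its data $T',w',\tau',\ell'$. The degree $d'=\ell'-2$ of $w'$ is
$$d'=1\ \ (p=2),\qquad d'=3\ \ (p=3),\qquad d'=p-3\ \ (p\ge5).$$
In particular, $d'\ge2$ for odd $p$.

### 5.3. Two computations

**Lemma 8.**

1. $CC(\bar A)_n$ vanishes below degree $d$ and is spanned by $w$ in degree $d$. The same holds for $A'$, with $d'$ and $w'$.
2. $S$ is injective on $HC^*(\bar A)_n$.
3. A norm class in $HC^{d+j}(\bar A)$ with $j\ge2$ has zero weight $n$ component. So does an exact class with $j=1$.

*Proof.* Write $x^{[n]}=(x,\dots,x)$. The words of weight $n$ in $\bar A$ are
$$w;\qquad (x,y),\ (y,x);\qquad x^{[n]}.$$
In column 0 they have degrees $d$, $d+1$ and $d+2$, respectively. This proves (1) for $A$.

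For $A'$ with $p=3$, a word in $x,x^2$ of weight 9 has at least five letters, hence degree at least 4. Any other word has degree at least 3, with equality in weight 9 only for $w'$ in column 0. This completes (1).

For (2), filter by length. The rows of lengths 1 and 2 have one-dimensional homology, in degrees $d$ and $d+1$. On $x^{[n]}$ both $1-t$ and $N$ vanish, so its row contributes one class in each degree at least $d+2$. The remaining differentials lower length. Hence
$$\dim HC^{d+j}(\bar A)_n\le1\quad\text{for }j\ge0,$$
with equality for $j\ge3$.

The $b'$-column is acyclic, because $b'x^{[n]}=\pm(x,y)\pm(y,x)$ and $b'(x,y)=\pm w$. Also $bx^{[n]}\ne0$, since its coefficient on $(x,y)$ is $\pm1$. Thus $HH^{d+j}(\bar A)_n=0$ for $j\ge2$. By Connes' sequence, $S:HC^{d+j}\to HC^{d+j+2}$ is onto in weight $n$ for every $j\ge0$. The dimension count shows that it is bijective.

For (3), we have $Nx^{[n]}=0$, and column 0 has nothing of higher degree. This settles $j\ge2$.

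For $j=1$, both $N(x,y)$ and $b'x^{[n]}$ lie in the one-dimensional space of $b'$-cycles of length 2. Comparing coefficients gives $N(x,y)=\pm b'x^{[n]}$. Since $x^{[n]}\in\ker(1-t)$, an exact cocycle $\eta N$ vanishes on $(x,y)$, and hence also on $(y,x)$. ∎

Let $Q=k[z]$, with $z$ of degree 0 and weight 1. In weight $n$, its Hochschild homology has basis $z^n$ and $z^{n-1}dz$. Since $p\mid n$, the dual basis is represented by cyclic cocycles
$$\theta_0(z^n)=1,\qquad\theta_1(z^{n-i},z^i)=i.$$
So $HC^*\to HH^*$ is onto in weight $n$, and Connes' sequence gives
$$HC^{2j+\varepsilon}(\bar Q)_n=k\cdot S^j\theta_\varepsilon\ne0\qquad(j\ge0,\ \varepsilon\in\{0,1\}).\tag{5}$$
The same calculation applies in every positive weight divisible by $p$.

**Lemma 9.** The pullback $\tilde W$ of $W'$ along $z\mapsto x$ is nonzero in $HC^{\ell'}(\bar Q)_n$.

*Proof.* Let $v$ be the word $(z,\dots,z)$ of length $n$ if $p\ne3$, and $(z^2,z,z^2,z,z^2,z)$ if $p=3$. Then $Nv=0$ and $\tilde W(v)=1$.

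Modulo the image of $1-t$, we have $b=d_0N$, where $d_0$ multiplies the first two letters. Hence the coboundary of any $t$-invariant functional vanishes on $v$. So $\tilde W$ is nonzero in $H_\lambda^{\ell'}$.

It remains to show that $H_\lambda^{\ell'}\to HC^{\ell'}$ is injective in weight $n$. Let $Z$ be the quotient of the dual of $CC(\bar Q)_n$ by the $t$-invariant functionals on column 0. There is an exact sequence
$$HC^{\ell'-1}\to H^{\ell'-1}(Z)\to H_\lambda^{\ell'}\to HC^{\ell'}.\tag{6}$$

Filter $Z$ by length. The row of length $m$ contributes the degree $i\ge1$ group cohomology of $\Gamma_m$, in total degree $m-1+i$. Free orbits of words contribute nothing. The stabilizer of a word has order dividing $\gcd(m,n)$, so only lengths divisible by $p$ contribute.

If $p\ge5$, then $\ell'-1=p-2$, and so $H^{\ell'-1}(Z)=0$.

If $p=2$ or $3$, then $n=p^2$ and $\ell'-1=2p-2$. Only the word $(z^p,\dots,z^p)$ of length $p$ can contribute in this degree. Thus $\dim H^{\ell'-1}(Z)\le1$.

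The class $S^{p-1}\theta_0$ restricts nontrivially to the subalgebra $z^pk[z^p]$, by the calculation (5). In that subalgebra, words of weight $n$ have at most $p$ letters, so $H_\lambda^{2p-2}$ vanishes in weight $n$. Therefore $S^{p-1}\theta_0$ does not come from $H_\lambda^{2p-2}(\bar Q)$, and it has nonzero image in $H^{\ell'-1}(Z)$.

In all cases the first map in (6) is onto, so the last is injective. ∎

### 5.4. Pulling back the product class

Let $U$ and $U'$ be the unitalizations of the cobar–bar constructions of $\bar A$ and $\bar A'$. They are weight-graded dg algebras in nonnegative degrees. There are canonical weight-preserving A∞-quasi-isomorphisms $A\to U$ and $A'\to U'$. We use them to regard $\tau,\tau'$ as classes on $U,U'$, and basis elements as cycles.

For any diagonal, $A\otimes A'$ is quasi-isomorphic to $U\otimes U'$ (compare [LOT, §1.2]). Indeed, over a field, quasi-isomorphic A∞-algebras are connected by a zigzag of strict quasi-isomorphisms. The tensor product preserves these, and it is the usual one on dg algebras.

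Define dg algebra maps
$$f:Q\to U',\quad z\mapsto x,\qquad\qquad \delta:U\to U\otimes Q,\quad u\mapsto u\otimes z^{\operatorname{wt}u}.$$
Put $g=(1\otimes f)\delta:U\to U\otimes U'$. It sends weight $m$ to biweight $(m,m)$.

**Lemma 10.** The class $g^*(\tau\times\tau')\in HC^{d+d'}(U)_n$ is nonzero.

*Proof.* The composite $A'\to U'\to H_0(U')=T'$ is the projection $\pi$, since its higher components vanish for degree reasons. Lemmas 7 and 9 give $Sf^*\tau'=\pm[\tilde W]\ne0$. By (5),
$$f^*\tau'=c\,S^j\theta_\varepsilon,\qquad c\ne0,\quad d'=2j+\varepsilon.$$
By (F2),
$$g^*(\tau\times\tau')=c\,S^j\psi,\qquad\text{where }\psi=\delta^*(\tau\times\theta_\varepsilon).$$
By Lemma 8(2), it suffices to show that $\psi$ is nonzero on some Hochschild cycle.

If $\varepsilon=0$, then $\psi(w)=\tau(w)\theta_0(z^n)=1$.

If $\varepsilon=1$, choose $h\in U$ of weight $n$ whose differential is $yx-xy$. For a suitable sign, $\zeta=(y,x)\pm h$ is a Hochschild cycle. Apply the Alexander–Whitney map to $\delta_*\zeta$. The component whose $Q$-factor has length 2 is $\pm\,xy\otimes(z^{n-1},z)$. Hence
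$$\psi(\zeta)=\pm\tau(xy)\,\theta_1(z^{n-1},z)=\pm1.\qquad∎$$

### 5.5. End of the proof

Suppose an algebra $E$ quasi-isomorphic to $A\otimes A'$ has a strong homotopy inner product. Pull it back along an A∞-quasi-isomorphism $U\otimes U'\to E$. This gives a strong homotopy inner product $\omega$ on $U\otimes U'$.

On homology, (3) gives $\omega_2(a,a')=\pm\omega_2(1,aa')$. The class $w\otimes w'$ is annihilated by all elements of positive weight. Nondegeneracy therefore forces
$$\omega_2(1,w\otimes w')\ne0.$$
In particular, $\omega$ has degree $d+d'$. Lemma 6 gives a norm class $\chi\in HC^{d+d'}(U\otimes U')$ with $\chi(w\otimes w')\ne0$.

By Lemma 8(1) and (F2), the biweight $(n,n)$ part of $HH_*(U\otimes U')$ vanishes below degree $d+d'$ and is spanned by $w\otimes w'$ in that degree. By Connes' sequence, a cyclic cohomology class of this degree and biweight is determined by its value on $w\otimes w'$. So the $(n,n)$ component of $\chi$ is a nonzero multiple of $\tau\times\tau'$.

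Lemma 10 now shows that $g^*\chi$, pulled back to $\bar A$, is a norm class of degree $d+d'$ with nonzero weight $n$ component. If $p$ is odd, then $d'\ge2$, which contradicts Lemma 8(3).

Now let $p=2$, and suppose that $E$ is minimal and the inner product is cyclic. As an associative algebra,
$$E\cong k[x,y,x',y']/(x^2,y^2,x'^2,y'^2).$$
Every square in this algebra is a scalar. The pairing has degree 2 and satisfies $\langle a,a\rangle=\langle1,a^2\rangle$, so it is alternating. It therefore vanishes on symmetric tensors, that is, on $\ker(1-t)$.

By (1), $\omega$ also vanishes on $\ker(1-t)$. Thus $\chi$ and $g^*\chi$ are exact. Since $d'=1$, this again contradicts Lemma 8(3). ∎

**Corollary 11.** No universal formula for $\mathcal H$ defined over $\mathbb Z$ sends all pairs of minimal cyclic A∞-algebras over ℚ to closed homotopy inner products.

*Proof.* The algebra $A$ with $n=5$ is defined over $\mathbb Z$ and has a perfect pairing. If the induced inner product on $A\otimes A$ were closed over ℚ, it would be closed over $\mathbb Z$. Its reduction modulo 5 would then be strong, contradicting Theorem 3. ∎
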